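\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\proof}{\medskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A shear flow with still free surface supports no steady waves of any
amplitude under a sharp condition on vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steady two-dimensional gravity waves with vorticity $\omega$ are studied for the
total head of a shear flow that has depth $h$ and a still free surface. It is
proved that if $\omega'\le\pi^2/h^2$, then every solution with bounded stream
function is one of two shear flows. Nothing is assumed about the amplitude, the
slope or the direction of motion, and the bound on $\omega'$ cannot be increased
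for any $h$. For an arbitrary Lipschitz vorticity, waves of small amplitude are
excluded on every still flow without counter-currents, apart from one degenerate
case in which a smooth counterexample is constructed. On a flow with
counter-currents and non-zero bottom velocity, a small wave must have a stagnation
point on every sufficiently long piece of its surface.
\end{abstract}

\section{Introduction}

This paper deals with steady rotational waves on water of finite depth. The total
head is that of a shear flow whose free surface is at rest in the frame moving
with the waves. Kozlov and Kuznetsov \cite{KK} proved that such a flow, of depth
$h$, supports no waves under three restrictions: the vorticity distribution
satisfies $\esssup\omega'<\pi^2/h^2$, the slope of the profile is bounded by a
given constant, and the amplitude is small.

The closest later result is due to Kozlov, Kuznetsov and Lokharu \cite{KKL}. If
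the still flow is monotonic, they exclude waves of any amplitude for this and all
larger heads, but only among uniformly unidirectional flows, that is, flows whose
horizontal velocity is bounded below by a positive constant. The still flow itself
is not of this kind. Lokharu \cite{L} obtained non-existence theorems for another
class of vorticity distributions, again for unidirectional flows. Counter-currents
are allowed in \cite{KKb}, where bounds for profiles are derived under one-sided
restrictions on the stream function.

Our aim is to find out which restrictions of \cite{KK} are needed. Those on the
slope and on the amplitude turn out to be superfluous, and the bound on $\omega'$
is then exact. For small waves, this bound can be replaced by conditions on the
velocity profile of the still flow, but it cannot simply be dropped. The cases that
we leave undecided are listed in \S\,6.

\subsection{Statement of the problem}

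We use the non-dimensional formulation of \cite{KK}, in which gravity and the rate
of flow are equal to one. The water occupies $D=\{x\in\RR,\ 0<y<\eta(x)\}$, where
$\eta$ is a positive $C^1$-function whose graph is denoted by $S$. The stream
function $\psi\in C^2(D)\cap C^1(\bar D)$ satisfies
\begin{gather}
\nabla^2\psi+\omega(\psi)=0\ \mbox{in } D,\qquad \psi=0\ \mbox{for } y=0,\qquad
\psi=1\ \mbox{on } S, \label{p1}\\
|\nabla\psi|^2+2\eta=3r\quad\mbox{on } S. \label{p2}
\end{gather}
Here $r$ is the total head, and $\omega$ is Lipschitz on $\RR$ with constant $K$.
We put $\Omega(\tau)=\int_0^\tau\omega$ and $\mu=\esssup\omega'$.

By a {\it solution} we always mean one with $\psi$ bounded; no particular bound is
prescribed. Boundedness is a standing assumption in \cite{KKL,KKb}, and it is also
used in \cite{KK} (see the end of \S\,2.1 and the proof of Lemma~2 there). We
assume no uniform bounds for $\nabla\psi$, $\eta_x$ or $1/\eta$. A solution
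independent of $x$ is a {\it stream solution}. A {\it Stokes wave} is an even
periodic solution with one crest and one trough per period.

\subsection{Assumptions and the results}

Throughout, $(U,h)$ is a {\it still flow}:
\[ U''+\omega(U)=0,\qquad U(0)=0,\qquad U(h)=1,\qquad U'(h)=0. \]
All solutions have the same head as this flow, so $3r=2h$. Let $n=(n_x,n_y)$ be the
exterior unit normal on $S$. Then $\nabla\psi=qn$ on $S$ with a continuous function
$q(x)$, and \eqref{p2} becomes
\begin{equation} q^2=2\zeta,\qquad\mbox{where } \zeta=h-\eta. \label{ber} \end{equation}
Thus $\eta\le h$, and $S$ reaches the level $h$ exactly at its stagnation points.

Since $U$ is not constant, all zeros of $U'$ are simple; in particular,
$\omega(1)\ne0$. Let $N$ be the number of zeros of $U'$ in $(0,h)$, so that $N=0$
means that the still flow has no counter-current.

\stm{Theorem 1} {\it Let $(\psi,\eta)$ be a solution with $3r=2h$, and suppose that
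either

{\rm(a)} $\mu\le\pi^2/h^2$, or

{\rm(b)} $N=0$ and $0\le\psi\le1$.

\noindent Then $(\psi,\eta)$ is either $(U,h)$ or the unique monotonic stream
solution that has the same head and a depth $h_*<h$.}

\medskip

Part (a) shows that the best $\varepsilon$ in the theorem of \cite{KK} is $h-h_*$,
and that larger amplitudes give no waves either. Part (b) extends the result of
\cite{KKL}, for this head, to flows with stagnation points and closed streamlines.

Now let $\omega$ be arbitrary. The function $U'$ solves $w''+\omega'(U)w=0$ and
vanishes at $h$. By Sturm's theorem, the operator
\begin{equation} -\D^2/\D y^2-\omega'(U)\quad\mbox{on } (0,h)
\mbox{ with Dirichlet conditions} \label{op} \end{equation}
has exactly $N$ negative eigenvalues $-k_1^2,\dots,-k_N^2$ (we take $k_i>0$), and
zero is an eigenvalue if and only if $U'(0)=0$.

\stm{Theorem 2} {\it For every Lipschitz $\omega$ and every still flow there exists
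$\varepsilon>0$ for which the following assertions hold.

{\rm(i)} Let $N=0$, and let either $U'(0)\ne0$ or $\omega(0)+\omega(1)\ne0$. Then
$(U,h)$ is the only solution with $3r=2h$ and $\sup\zeta<\varepsilon$.

{\rm(ii)} Let $N\ge1$ and $U'(0)\ne0$. If a solution other than $(U,h)$ has $3r=2h$
and $\sup\zeta<\varepsilon$, then $q$ takes both signs on every interval of length
$L=2\pi\sum_i k_i^{-1}$. Moreover, $\eta$ has no limit as $x\to+\infty$ and none as
$x\to-\infty$.}

\medskip

Hence a still flow with non-zero bottom velocity, whatever its vorticity, supports
neither small solitary waves nor small waves free of surface stagnation points.

The last theorem shows that the bound in Theorem~1(a) is sharp and that the
exception in Theorem~2(i) is real. We call a solution an {\it $\varepsilon$-wave}
if it is a Stokes wave with $3r=2h$, $0<\zeta<\varepsilon$ and
$|\eta_x|<\varepsilon$.

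\stm{Theorem 3} {\it {\rm(i)} For all $h>0$, $\mu_0>\pi^2/h^2$ and $\varepsilon>0$
there is an affine $\omega$ with $\omega'\le\mu_0$ that admits a still flow of
depth $h$ and an $\varepsilon$-wave.

{\rm(ii)} For every $\delta>0$ there are a Lipschitz $\omega\in C^\infty(\RR)$ and
a still flow with $N=0$ and $\mu h^2<\pi^2+\delta$ such that $\varepsilon$-waves
exist for all $\varepsilon>0$.}

\section{Auxiliary assertions}

Below, $C$ denotes constants that depend only on $\omega$ and $h$, and
$v_+=\max(v,0)$. We use Carleman's unique continuation theorem \cite{C} in the
following form. Let $v$ be $C^1$ in a closed horizontal strip and satisfy
$|\nabla^2v|\le K|v|$ inside. If $v=v_y=0$ on one side of the strip, then
$v\equiv0$. In particular, $\eta\equiv h$ implies $\psi=U$.

\subsection{Reformulation of the problem}

Let $\Pi=\RR\times(0,h)$, and let $\Gamma=\{\eta(x)<y<h\}$ be the gap above the
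water. We extend $\psi$ to $\bar\Pi$ by the value one and put $\phi=\psi-U$. This
function is bounded and locally Lipschitz on $\bar\Pi$, and it vanishes on
$\partial\Pi$. Furthermore,
\begin{equation}
\nabla^2\phi+c\,\phi=0\ \mbox{in } D,\qquad |c|\le K,\quad c\le\mu, \label{phi}
\end{equation}
where $c$ is a difference quotient of $\omega$. We also have
\begin{equation}
|1-U(y)|\le C(h-y)^2,\qquad |U'(y)|\le C(h-y). \label{U}
\end{equation}

\subsection{Two lemmas}

The first lemma replaces the bound on the slope. It is a form of Kato's inequality,
and its first corollary is a non-degeneracy estimate in the spirit of Alt and
Caffarelli \cite{AC}.

\stm{Lemma 1} {\it Let $\sigma=\pm1$ and $w=[\sigma(1-\psi)]_+$. For every
non-negative $\chi\in C_0^\infty(\{y>0\})$ we have
\[ \int_S\chi\,(\sigma q)_+\,\D s\le\int_D w\,|\nabla^2\chi|
+\int_D\chi\,\big(|\omega(1)|+Kw\big). \]}

\proof Put $v=\sigma(1-\psi)$, $\theta(v)=\min(v_+/\delta,1)$ and
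$\Theta(v)=\int_0^v\theta$. We multiply $\nabla^2v=\sigma\omega(\psi)$ by
$\chi\theta(v)$ and integrate by parts twice. No boundary terms arise because $v=0$
on $S$, and so
\[ \frac1\delta\int_{\{0<v<\delta\}}\chi|\nabla v|^2
=\int_D\Theta(v)\nabla^2\chi-\sigma\int_D\chi\,\theta(v)\,\omega(\psi). \]
Since $0\le\Theta(v)\le w$, this does not exceed the right-hand side of the
required inequality. If $\sigma q(x)>0$, then $v_y=-|q|n_y<0$ at $(x,\eta(x))$.
The lower limit, as $\delta\to0$, of the integral with respect to $y$ on the left
(with the factor $1/\delta$) is therefore at least $\chi|q|/n_y$. It remains to
apply Fatou's lemma and the equality $\D s=\D x/n_y$. \qed

\stm{Corollary 1} {\it Let $\zeta_0=\zeta(x_0)\in(0,h/2]$ and
$\sigma={\rm sign}\,q(x_0)$. If $B$ is the disc of radius $\zeta_0/2$ centred at
$(x_0,\eta(x_0))$, then
\[ \zeta_0^{3/2}\le C\Big(\zeta_0^2+\sup_{B\cap D}\,[\sigma(1-\psi)]_+\Big). \]}

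\proof The concentric disc of radius $\zeta_0/4$ contains an arc of $S$ that passes
through the centre and has length at least $\zeta_0/2$. On this arc
$\zeta\ge3\zeta_0/4$, and so $\sigma q\ge\zeta_0^{1/2}$. Apply Lemma~1 with $\chi$
supported in $B$, equal to one on the smaller disc, and such that $\chi\le1$ and
$|\nabla^2\chi|\le C\zeta_0^{-2}$. \qed

\stm{Corollary 2} {\it If $\psi\ge U$ in $D$ and $q>0$ at some point, then $q>0$
everywhere and $\sup\eta<h$.}

\proof We have $(1-\psi)_+\le C(h-y)^2$ by \eqref{U}. Corollary~1 then gives a
constant $c_0>0$ such that $\zeta\ge c_0$ wherever $q>0$. Hence the open set
$\{q>0\}$ coincides with the closed set $\{q\ge\sqrt{2c_0}\}$. \qed

The second lemma rests on the classical convexity of weighted means in a strip.

\stm{Lemma 2} {\it Let $v\in C(\bar\Pi)$ be bounded and vanish on $\partial\Pi$. If
the distribution $\nu=\nabla^2v+(\pi/h)^2v$ is non-negative in $\Pi$, then
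$\nu=0$.}

\proof Test $\nu$ with $\chi(x)\theta_\delta(y)\sin(\pi y/h)$. Here $\chi\ge0$, and
the cut-off function $\theta_\delta$ is supported in $[\delta,h-\delta]$ and equals
one on $[2\delta,h-2\delta]$. The terms containing derivatives of $\theta_\delta$
have the form $v\cdot O(\delta^{-1})$ on a set of area $O(\delta)$ adjacent to
$\partial\Pi$, so they vanish in the limit. Thus
\[ \int_\Pi\chi\sin\frac{\pi y}h\,\D\nu\le\int_\RR\chi''M\,\D x,\qquad
M(x)=\int_0^h v\sin\frac{\pi y}h\,\D y. \]
The bounded function $M$ is therefore convex, hence constant, and $\nu=0$. \qed

\subsection{Solutions of small amplitude}

We put $a=\sup\zeta$ and $m=\sup_\Pi|\phi|$. Note that $a>0$ implies $m>0$. Small
values of $a$ are not known in advance to make $m$ small.

\stm{Lemma 3} {\it If $a>0$ is sufficiently small, then
\begin{gather}
|\phi|\le C\,[a^2+m\,y(h-y)]\ \mbox{in } \Pi,\qquad \sqrt a\le Cm, \label{e1}\\
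\int_{S\cap\{|x-t|<1\}}|q|\,\D s\le Cm,\qquad
\int_{\Pi\cap\{|x-t|<1,\ y>h-\delta\}}|\nabla\phi|^2\le C\delta m^2 \label{e2}
\end{gather}
for all $t\in\RR$ and $\delta\in[a,h/4]$.}

\proof We have $|\phi|\le Ca^2$ on $\partial D\cup\Gamma$ and
$|\nabla^2\phi|\le Km$ in $D$. The first inequality \eqref{e1} follows from the
Phragm\'en--Lindel\"of principle applied to the bounded subharmonic functions
$\pm\phi-Ca^2-Km\,y(h-y)/2$ in $D$. Next, apply Corollary~1 at a point where
$\zeta\ge a/2$. In the corresponding disc $|1-\psi|\le|\phi|+|1-U|\le C(a^2+ma)$.
Hence $a^{3/2}\le C(a^2+ma)$, which gives the second inequality \eqref{e1}.

Let $\chi$ be a cut-off function equal to one for $|x-t|\le1$, $h-\delta\le y\le h$
and vanishing when $|x-t|\ge2$ or $y\le h-2\delta$. We choose it so that
$|\nabla\chi|^2+|\nabla^2\chi|\le C\delta^{-2}$. On its support in $\bar\Pi$,
\eqref{e1} gives
\[ |\phi|\le Cm\delta,\qquad |1-\psi|\le C(\delta^2+m\delta). \]
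Lemma~1, used with both signs, now yields $\int_S\chi|q|\,\D s\le C(\delta+m)$.
Taking $\delta=\sqrt a$ proves the first inequality \eqref{e2}.

Finally, multiply \eqref{phi} by $\chi^2\phi$ and integrate over $D$. Since
\begin{equation} \partial_n\phi\,\D s=q\,\D s-U'(\eta)\,\D x\quad\mbox{on } S,
\label{dn} \end{equation}
we obtain
\[ \int_D\chi^2|\nabla\phi|^2\le C\int_D\big(|\nabla\chi|^2+\chi^2\big)\phi^2
+Ca^2(m+a)\le C\delta m^2. \]
The gap $\Gamma$ contributes at most $Ca^3\le C\delta m^2$. \qed

\stm{Lemma 4} {\it Let $(\psi_j,\eta_j)$ be solutions with $0<a_j\to0$. Then
$m_j\to0$. For any $t_j\in\RR$, a subsequence of $u_j=\phi_j(x+t_j,y)/m_j$
converges to a bounded solution of
\begin{equation}
\nabla^2u+\omega'(U)u=0\ \mbox{in } \Pi,\qquad u=0\ \mbox{on } \partial\Pi.
\label{lin}
\end{equation}
The convergence is uniform and in $W^{1,2}$ on bounded subsets of $\Pi$, and it is
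in $C^1$ on compact subsets of $\RR\times[0,h)$. After the same translations, for
every $\chi\in C_0^\infty(\RR)$,
\begin{equation}
\frac1{m_j}\int_{S_j}\chi q_j\,\D s\to\int_\RR\chi\,u_y(x,h)\,\D x,\qquad
\frac1{m_j^2}\int_\RR\chi q_j^2\,\D x\to\int_\RR\chi\,u_y^2(x,h)\,\D x. \label{tr}
\end{equation}}

\proof We have $|u_j|\le1$ and $|\nabla^2u_j|\le K|u_j|$ in $D_j$, and $u_j=0$ on
the bottom. Elliptic estimates give a subsequence converging in $C^1$ on compact
subsets of $\RR\times[0,h)$. By \eqref{e1}, $a_j/m_j\to0$. The other two kinds of
convergence then follow from \eqref{e1} and \eqref{e2}. The limit vanishes on
$\partial\Pi$ and satisfies $|\nabla^2u|\le K|u|$, so $u\in C^1(\bar\Pi)$. Besides,
the functions $\nabla^2u_j$, restricted to $D_j$ and extended by zero, converge to
$\nabla^2u$ weakly-$*$ in $L^\infty(\Pi)$.

Let $\Theta=\chi(x)\theta(y)$, where $\theta$ is smooth, equal to one near $h$ and
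to zero near $0$. Green's formula and Rellich's identity (the latter is also the
tool of \cite[Lemma~1]{KK}) give
\begin{align*}
\int_S\chi\,\partial_n\phi\,\D s
&=\int_D\big(\Theta\nabla^2\phi+\nabla\Theta\cdot\nabla\phi\big),\\
\int_S\chi\Big(\phi_y\partial_n\phi-\frac{n_y}2|\nabla\phi|^2\Big)\D s
&=\int_D\Big(\Theta\phi_y\nabla^2\phi+\phi_y\nabla\Theta\cdot\nabla\phi
-\frac{\Theta_y}2|\nabla\phi|^2\Big).
\end{align*}
By \eqref{dn}, the first left-hand side is $\int_S\chi q\,\D s+O(a)$. Since
$\nabla\phi=qn-(0,U')$ on $S$, the second one is
\[ \frac12\int_\RR\chi\,[q^2+U'(\eta)^2]\,\D x-\int_S\chi qU'\,\D s
=\frac12\int_\RR\chi q^2\,\D x+O(a^2+am). \]
Divide the identities by $m_j$ and $m_j^2$ respectively. The right-hand sides
converge to the same expressions written for $u$ in $\Pi$, and the same identities
for $u$ give \eqref{tr}.

Suppose that $m_j$ is separated from zero along a subsequence. Choose $t_j$ so that
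\begin{equation} \sup_y|\phi_j(t_j,y)|\ge m_j/2. \label{cen} \end{equation}
Then $u\not\equiv0$. But $q_j^2\le2a_j\to0$, so \eqref{tr} yields $u_y(x,h)=0$,
contrary to unique continuation. Thus $m_j\to0$.

Finally, $U'$ has only finitely many zeros, so $\omega$ is differentiable at $U(y)$
for almost all $y$. Hence $[\omega(U+m_ju_j)-\omega(U)]/m_j\to\omega'(U)u$
boundedly and almost everywhere. This proves \eqref{lin}. \qed

\section{Proof of Theorem 1}

We may assume that $\eta\not\equiv h$. In case (a), Sturm's comparison theorem
shows that zeros of $U'$ are at least $h$ apart. Thus in both cases $U'>0$ on
$(0,h)$, and $\omega(1)>0$.

For $p\ge0$ and $\tau\in[0,1]$ put
\[ Y_p(\tau)=\int_0^\tau\frac{\D t}{\sqrt{p^2+2\Omega(1)-2\Omega(t)}},\qquad
H(p)=Y_p(1). \]
The inverse function $U_p$ of $Y_p$ solves $U_p''+\omega(U_p)=0$, and we continue
it to all $y$ as a solution of this equation. These are the monotonic streams of
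\cite{KK3}. We have $U_0=U$ and $U_p'(H(p))=p$, and $|U_p'|\ge p$ wherever
$0\le U_p\le1$. The function $H$ decreases from $h$ to $0$.

The stream $(U_p,H(p))$ has the required head exactly when
\[ R(p)=p^2+2H(p)-2h \]
vanishes. As a function of $p^2$, $R$ is strictly convex, vanishes at zero and
tends to infinity. Its derivative at zero is $-\infty$ because
$\Omega(1)-\Omega(t)\le C(1-t)$. Hence $R$ has a unique positive zero $p_*$; it is
negative on $(0,p_*)$ and positive beyond $p_*$. We put $h_*=H(p_*)$.

Let $\check\eta=\inf\eta$ and $\hat\eta=\sup\eta$. We shall prove that
\begin{equation}
q>0,\qquad 0<\check\eta\le\hat\eta<h,\qquad R(\check p)\le0\le R(\hat p),
\label{goal}
\end{equation}
where $H(\check p)=\check\eta$ and $H(\hat p)=\hat\eta$. This implies
$\check p\le p_*\le\hat p$, and so $\hat\eta\le h_*\le\check\eta$. Thus
$\eta\equiv h_*$ and $q\equiv p_*$, and unique continuation gives $\psi=U_{p_*}$,
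as required.

Comparison with streams at crests and troughs goes back to Keady and Norbury
\cite{KN}; see also \cite{KKL,KKb}. The new point is that the first two assertions
\eqref{goal} are proved rather than assumed.

\subsection{Case (a)}

The set $\{\phi<0\}$ lies in $D$, because $\phi=1-U\ge0$ elsewhere. By \eqref{phi},
$v=(-\phi)_+$ satisfies $\nabla^2v+(\pi/h)^2v\ge0$ where it is positive, and hence
in all of $\Pi$. By Lemma~2 equality holds, so $v$ is analytic. It vanishes on the
non-empty open set $\Gamma$, and therefore $\psi\ge U$.

In the sense of distributions in $\Pi$,
\[ \nabla^2\phi+\frac{\pi^2}{h^2}\phi=\Big(\frac{\pi^2}{h^2}-c\Big)\phi\,{\bf1}_D
+\Big[\omega(U)+\frac{\pi^2}{h^2}(1-U)\Big]{\bf1}_\Gamma-q\,\D s|_S. \]
The first term is non-negative, and the square bracket is at least $\omega(1)>0$.
If $q\le0$ everywhere, this contradicts Lemma~2. So $q>0$ somewhere, and
Corollary~2 gives $q>0$ everywhere and $\hat\eta<h$.

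Next, we show that $U_p\ge1$ on $[H(p),h]$ for $p>0$. Sturm's theorem applied to
$U_p-U$ gives $U_p\ge U\ge0$ on $[0,h]$. If $U_p$ returned below the level one, it
would keep decreasing up to $y=h$, because $U_p'\ne0$ while $0\le U_p\le1$. Then
$U_p(h)<1=U(h)$, which is impossible.

Choose $\ell\in(\pi/h,\pi/\hat\eta)$ and put
\[ W=\cosh\big(x\sqrt{\ell^2-\pi^2/h^2}\,\big)\cos\ell(y-\hat\eta/2). \]
Then $\nabla^2W+(\pi/h)^2W=0$. On $\bar D$ we have $W>0$ and $|\nabla W|\le C_1W$
for some $C_1$.

Let $v=\pm(\psi-U_p)$ be positive somewhere. The quotient $v/W$ vanishes on the
bottom and at infinity. It solves an elliptic equation whose zero-order coefficient
is at most $\mu-\pi^2/h^2\le0$. By the strong maximum principle, its positive
maximum is attained at a point $P\in S$. At this point
\begin{equation}
\pm\big[qn-(0,U_p')\big]=v\,\nabla W/W+\lambda n,\qquad\lambda\ge0. \label{touch}
\end{equation}

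Take the upper sign and any $p>0$ with $H(p)>\check\eta$. Then $v$ is positive
somewhere on $S$, and $v(P)>0$ forces $P$ to lie below the level $H(p)$. The
vertical component of \eqref{touch} gives, at $P$,
\[ \sqrt{2(h-\check\eta)}\ge q\ge qn_y\ge p-C_1[1-U_p(\check\eta)]. \]
If $\check\eta=0$, this fails for large $p$. Hence $\check\eta>0$, and letting
$p\uparrow\check p$ we obtain $R(\check p)\le0$.

Now take the lower sign and $p$ slightly greater than $\hat p$. Then $U_p$
increases strictly on $[0,\hat\eta]$, so $v$ is positive somewhere on $S$, and $P$
lies above the level $H(p)$. The normal component of \eqref{touch} gives, at $P$,
\[ \sqrt{2(h-\hat\eta)}\le q\le\max_{[H(p),\hat\eta]}U_p'+C_1[U_p(\hat\eta)-1]. \]
Letting $p\downarrow\hat p$, we get $R(\hat p)\ge0$. This proves \eqref{goal}.

\subsection{Case (b)}

Here $q\ge0$ because $\psi\le1$. For $p>0$ let $v=Y_p(\psi)-y$. This function
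vanishes on the bottom, equals $H(p)-\eta$ on $S$, and satisfies
\[ U_p'(y+v)\,\nabla^2v=\omega(\psi)\,(2v_y+|\nabla v|^2). \]
Thus $|\nabla^2v|\le\Lambda|\nabla v|$ wherever $|\nabla v|\le1$, with
$\Lambda=3p^{-1}\max_{[0,1]}|\omega|$.

For small $\delta>0$, the function $W=\delta\sqrt{1+x^2}-{\rm e}^{2\Lambda y}$ has
bounded gradient in $\Pi$ and satisfies $\nabla^2W<-\Lambda|\nabla W|$. For small
$\epsilon>0$, the function $\pm v-\epsilon W$ attains its maximum over $\bar D$.
This cannot happen in $D$, since there we would have $|\nabla v|\le1$ and
$\pm\nabla^2v<-\Lambda|\nabla v|$. The values of $\pm v$ at the maximum points tend
to $\sup(\pm v)$ as $\epsilon\to0$. If this supremum is positive, it is therefore
the supremum over $S$, and there are points of $S$ at which
\begin{equation}
\pm\big[(q/p)\,n-(0,1)\big]=\lambda n+O(\epsilon),\qquad\lambda\ge0. \label{touch2}
\end{equation}

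In particular, $v\ge H(p)-h$ in $D$. Letting $p\to0$, we get $\psi\ge U$. Since
$q\not\equiv0$, Corollary~2 gives $q>0$ and $\hat\eta<h$.

If $H(p)>\check\eta$, the vertical component of \eqref{touch2} with the upper sign
yields $p\le\sqrt{2(h-\check\eta)}$. If $H(p)<\hat\eta$, its normal component with
the lower sign yields $p\ge\sqrt{2(h-\hat\eta)}$. Now \eqref{goal} follows as in
case (a), and Theorem~1 is proved.

\section{Proof of Theorem 2}

If the theorem fails, there is a sequence of solutions violating it with
$0<a_j\to0$, and Lemma~4 applies. Let $\lambda_i$ and $\varphi_i$ be the
eigenvalues and orthonormal eigenfunctions of \eqref{op}. Every limit in Lemma~4
has the form
\[ u=\sum_iA_i(x)\varphi_i(y),\qquad A_i''=\lambda_iA_i. \]
Since $u$ is bounded, $A_i=0$ when $\lambda_i>0$, and $A_i$ is constant when
$\lambda_i=0$. If $t_j$ satisfies \eqref{cen}, then $u\not\equiv0$. This is already
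a contradiction when $N=0$ and $U'(0)\ne0$, because all $\lambda_i$ are then
positive.

\subsection{The case $N=0$, $U'(0)=0$}

Now every limit has the form $u=\alpha U'(y)$ with a constant $\alpha$. We have
$\Omega(1)=0$ and $\omega(0)<0<\omega(1)$, so the assumption of (i) means that
$\omega(0)^2\ne\omega(1)^2$.

The vector field $\big(\psi_x\psi_y,\ (\psi_y^2-\psi_x^2)/2+\Omega(\psi)\big)$ is
divergence-free in $D$. Hence, for $\chi\in C_0^\infty(\RR)$,
\begin{equation}
\int_\Pi\chi'\phi_x\,(U'+\phi_y)
=\frac12\int_\RR\chi\,\big[q^2-\phi_y^2(x,0)\big]\,\D x. \label{mom}
\end{equation}
Fix $\chi$ with unit integral and put
\[ Z_j(t)=\frac1{m_j}\int_\Pi\chi(x-t)\,\phi_j\,U',\qquad I=\int_0^hU'^2\,\D y. \]
For any $t_j$, Lemma~4 and \eqref{mom} with $\chi(x-t_j)$ give, along a subsequence,
\[ Z_j(t_j)\to\alpha I,\qquad
Z_j''(t_j)/m_j\to\alpha^2\,[\omega(0)^2-\omega(1)^2]/2. \]
Here we used $u_x=0$. Since the $t_j$ are arbitrary, it follows that
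\[ Z_j''/m_j-\gamma Z_j^2\to0\ \mbox{uniformly on } \RR,\qquad
\gamma=\frac{\omega(0)^2-\omega(1)^2}{2I^2}\ne0. \]

Choose $t_j$ as in \eqref{cen}. The functions $s\mapsto Z_j(t_j+s/\sqrt{m_j})$ and
their second derivatives are uniformly bounded. A subsequence therefore converges
to a bounded solution of $z''=\gamma z^2$ on $\RR$ with $z(0)\ne0$. But $\gamma z$
is convex and bounded, hence constant, and then $z=0$. This contradiction completes
the proof of (i).

\subsection{The case $N\ge1$, $U'(0)\ne0$}

Now $u=\sum_{i=1}^NA_i\varphi_i$ with $A_i''+k_i^2A_i=0$. We use the conservation
of flow force. The field
\[ \big((\psi_x^2-\psi_y^2)/2+\Omega(\psi)-\Omega(1)+y-h,\ \psi_x\psi_y\big) \]
is divergence-free in $D$, and it is tangent to $\partial D$ by \eqref{ber}. So the
integral of its first component over $(0,\eta(x))$ does not depend on $x$.
Substituting $\psi=U+\phi$ and using
$\int_0^hU'\phi_y\,\D y=\int_0^h\omega(U)\phi\,\D y$, we find that
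\[ F=\int_0^h\Big[\frac{\phi_x^2-\phi_y^2}2+\Omega(U+\phi)-\Omega(U)
-\omega(U)\phi\Big]\D y+\frac{\zeta^2}2 \]
is constant. Let us integrate this over $(t_j,t_j+1)$ and recall that
$a_j/m_j\to0$. Along any subsequence provided by Lemma~4, we get
\begin{equation}
\frac{F_j}{m_j^2}\to\frac12\sum_{i=1}^N\big(A_i'^2+k_i^2A_i^2\big). \label{F}
\end{equation}
Using \eqref{cen}, we pass to a subsequence for which this limit is positive. The
left-hand side does not depend on $t_j$. Hence every further limit $u$ is non-zero,
whatever translations are used.

The $k_i$ are distinct and $\varphi_i'(h)\ne0$. Therefore
$g=u_y(\cdot,h)=\sum\varphi_i'(h)A_i$ is a non-zero trigonometric polynomial. The
convolution of the indicator functions of the intervals $(0,2\pi/k_i)$ is positive
on $(0,L)$, vanishes outside $[0,L]$, and is orthogonal to every $A_i$.
Consequently, $g$ takes both signs on $(0,L)$.

On the other hand, suppose that the $j$th solution violates (ii). Then either $q_j$
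does not change sign on some interval $(t_j,t_j+L)$, or $\eta_j\to h$ at one of the
infinities. (A limit less than $h$ falls under the first alternative.) In the second
case we choose $t_j$ so that $q_j^2\le m_j^2/j$ on $(t_j,t_j+L)$. By \eqref{tr}, we
obtain in either case a limit $g$ that does not change sign on $(0,L)$. This
contradiction proves Theorem~2.

\section{Proof of Theorem 3}

\subsection{Bifurcation with fixed head}

For $0\le p<\sqrt{2h}$ put $d=h-p^2/2$, and let $V(y;p)$ solve
\[ V''+\omega(V)=0,\qquad V(d)=1,\qquad V'(d)=p. \]
The pair $(V,d)$ is a stream solution with $3r=2h$ exactly when $G(p)=V(0;p)$
vanishes. The next lemma is a variant of the bifurcation theorem of \cite{KK2}. We
include a proof, using a change of the unknown as in \cite{EEW}.

\stm{Lemma 5} {\it Let $\omega$ be smooth and Lipschitz, and let $p>0$ be a simple
zero of $G$. Suppose that $\beta=[1-p\,\omega(1)]/p^2$ satisfies
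$\beta d>1+Kd^2/3$. Then there are Stokes waves with $3r=2h$ whose profiles are
arbitrarily close to the constant $d$ in $C^1(\RR)$.}

\proof Consider the eigenvalue problem
\[ -w''-\omega'(V)w=\lambda w,\qquad w(0)=0,\qquad w'(d)=\beta w(d). \]
Its quadratic form is negative at $w=y$. So its least eigenvalue is $-\kappa_0^2$
with $\kappa_0>0$; let $w_0$ be the eigenfunction. Differentiating the Cauchy data
shows that $w=\partial_pV$ solves the equation with $\lambda=0$ and has $w(d)=p^2$,
$w'(d)=\beta p^2$. Since $w(0)=G'(p)\ne0$, zero is not an eigenvalue.

Introduce the variables $X=\kappa x$ and $Y=yd/\eta$, and let $\Psi(X,Y)$ be the
stream function in them. We seek $\Psi-V$ and $\eta-d$ among even $2\pi$-periodic
$C^{2,\alpha}$-functions, with $\Psi-V$ vanishing for $Y=0$ and $Y=d$. The interior
equation and \eqref{p2} define a smooth map into $C^\alpha\times C^{1,\alpha}$,
which vanishes at $(V,d)$ for all $\kappa>0$.

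For increments $(\dot\Psi,\dot\eta)$ put $v=\dot\Psi-YV'\dot\eta/d$. This is an
isomorphism onto the even periodic $C^{2,\alpha}$-functions vanishing for $Y=0$,
and $\dot\eta=-v(X,d)/p$. The linearised map takes the form
\[ v\mapsto\big(\kappa^2v_{XX}+v_{YY}+\omega'(V)v,\ \ 2p\,(v_Y-\beta v)|_{Y=d}\big), \]
and it is Fredholm of index zero. By Fourier expansion, its kernel at
$\kappa=\kappa_0$ is spanned by $v_0=w_0(Y)\cos X$. Its derivative with respect to
$\kappa$ sends $v_0$ to $(-2\kappa_0v_0,0)$, which is not in the range by Green's
formula.

These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}. It gives a
curve of solutions tangent to $v_0$, along which $\kappa\to\kappa_0$. Since
$w_0(d)\ne0$, their profiles can be parametrised as $\eta=d+t\cos X+o(t)$ in $C^2$.
\qed

The condition on $\beta$ holds for all small $p$, provided $K$ and $\omega(1)$ stay
bounded and $h$ is fixed. It therefore suffices to find arbitrarily small simple
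positive zeros of $G$.

\subsection{Assertion (i)}

For small $\epsilon>0$ let
\[ \omega(\tau)=b(\tau-\tau_0),\qquad\sqrt b\,h=\pi+\epsilon,\qquad
\tau_0=\frac{\cos\epsilon}{1+\cos\epsilon}. \]
Then $b\le\mu_0$. Solving the linear equation for $V$, we obtain
\[ G(p)=\frac{\cos\epsilon-\cos s}{1+\cos\epsilon}+\frac{p\sin s}{\sqrt b},\qquad
s=\epsilon-\frac{\sqrt b\,p^2}2. \]
Thus $G(0)=0$, which means that a still flow of depth $h$ exists. As
$\epsilon\to0$,
\[ \epsilon^{-3/2}G(\sqrt\epsilon\,t)\to\frac h\pi\,t\,\Big(1-\frac{\pi t^2}{2h}\Big)
\quad\mbox{in } C^1_{loc}. \]
Hence $G$ has a simple zero $p\sim\sqrt{2h\epsilon/\pi}$, and Lemma~5 gives (i).

\subsection{Assertion (ii)}

We prescribe the period of the oscillator $V''+\omega(V)=0$ by means of Abel's
classical inversion formula. Let $\rho(t)={\rm e}^{-1/t}\sin(1/t)$ for $t>0$ and
$\rho(t)=0$ for $t\le0$. The function
\[ f(t)=\frac1\pi\int_0^\infty\rho'(t-s)\,\frac{\D s}{\sqrt s} \]
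is smooth, vanishes for $t\le0$, and satisfies
$\int_{-\infty}^tf(s)(t-s)^{-1/2}\,\D s=\rho(t)$.

For large $A$ let $z_0\sim1/(2A)$ be the small root of $Az-z^3/(3\pi)=1/2$, and put
$E_0=z_0^2/2$. Fix an even $\chi\in C_0^\infty(\RR)$ equal to one on $[-1,1]$, and
define an odd smooth function $\xi$ by
\[ \xi'(z)=A+\chi(z)\Big[\frac{|z|}{\sqrt2}\,f\Big(\frac{z^2}2-E_0\Big)
-\frac{z^2}\pi\Big]. \]
Then $\xi(z_0)=1/2$. The functions $\xi'-A$ and $z\xi''$ are bounded uniformly in
$A$, so $\xi$ is a diffeomorphism of $\RR$. We define $\omega$ by
\[ \omega\big(1/2+\xi(z)\big)=z/\xi'(z). \]
It is smooth and odd about $1/2$. Moreover,
$\omega'=(\xi'-z\xi'')/\xi'^3=A^{-2}[1+O(A^{-1})]$ uniformly on $\RR$.

If $V=1/2+\xi(z)$ solves $V''+\omega(V)=0$, then $E=(V'^2+z^2)/2$ is constant. For
$E\le1/2$ the half-period of $V$ is
\[ T(E)=\int_{-\sqrt{2E}}^{\sqrt{2E}}\frac{\xi'(z)\,\D z}{\sqrt{2E-z^2}}
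=\pi A-E+\rho(E-E_0). \]
The solution with $U(0)=U'(0)=0$ has $E=E_0$. It increases to the value one at
$y=h=\pi A-E_0$, where $U'(h)=0$. So it is a still flow with $N=0$, and
$\mu h^2\to\pi^2$ as $A\to\infty$. We fix $A$ so that $\mu h^2<\pi^2+\delta$.

For small $p>0$ let $V_p$ be the solution with $V_p(0)=0$ and $V_p'(0)=-p$. It has
$E=E_0+p^2/2$, and so its half-period is $T=d+\rho(p^2/2)$. By symmetry,
$V_p(T)=1$ and $V_p'(T)=p$. Therefore
\[ G(p)=V_p\big(\rho(p^2/2)\big). \]
For large integers $l$, the numbers $p_l=\sqrt{2/(\pi l)}$ are zeros of $G$, and
$G'(p_l)=-p_l^2\,\rho'(p_l^2/2)\ne0$. Since $p_l\to0$, Lemma~5 completes the proof
of Theorem~3.

\section{Discussion}

Let us apply the results to the examples of \cite[\S\,4]{KK}.

For constant vorticity $b>0$, the still flow has depth $\sqrt{2/b}$. By Theorem~1,
its head admits no waves at all. This covers waves of any height and steepness,
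with or without critical layers.

For $\omega(\tau)=b\tau$ with $b>0$, the still flows have depths
$h=\pi(2k-1)/(2\sqrt b)$, $k=1,2,\dots$. Theorem~1 settles the case $k=1$
completely. The case $k\ge2$ was left open in \cite{KK}. There $U'(0)\ne0$, $N=k-1$
and $k_i^2=b-(\pi i/h)^2$, so Theorem~2(ii) excludes small solitary waves and all
small waves without surface stagnation points.

For the truncated quadratic vorticity, the monotonic still flow has $U'(0)>0$.
Theorem~2(i) applies to it at every truncation level, including those for which
$\mu\ge\pi^2/h^2$.

The unconditional assertion that a still flow supports no small waves is false by
Theorem~3(ii). In that example $U'(0)=0$ and $\omega(0)=-\omega(1)$, as
Theorem~2(i) requires. These two equalities do not by themselves produce waves: the
distribution $\omega(\tau)=(\pi/h)^2(\tau-1/2)$ satisfies both and is covered by
Theorem~1(a).

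Two questions are not answered here. First, we have no general criterion for still
flows with $U'(0)=0$ that either have counter-currents or satisfy
$\omega(0)=-\omega(1)$. Second, for flows with counter-currents and $U'(0)\ne0$, we
have neither constructed nor excluded the waves permitted by Theorem~2(ii). On such
a wave the surface velocity would reverse its direction infinitely many times.

\begin{thebibliography}{99}

\bibitem{AC} H.~W. Alt, L.~A. Caffarelli, Existence and regularity for a minimum
problem with free boundary. {\it J. Reine Angew. Math.} {\bf 325} (1981), 105--144.

\bibitem{C} T. Carleman, Sur un probl\`eme d'unicit\'e pour les syst\`emes
d'\'equations aux d\'eriv\'ees partielles \`a deux variables ind\'ependantes.
{\it Ark. Mat. Astr. Fys.} {\bf 26B} (1939), no.~17.

\bibitem{CR} M.~G. Crandall, P.~H. Rabinowitz, Bifurcation from simple eigenvalues.
{\it J. Funct. Anal.} {\bf 8} (1971), 321--340.

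\bibitem{EEW} M. Ehrnstr\"om, J. Escher, E. Wahl\'en, Steady water waves with
multiple critical layers. {\it SIAM J. Math. Anal.} {\bf 43} (2011), 1436--1456.

\bibitem{KN} G. Keady, J. Norbury, Waves and conjugate streams with vorticity.
{\it Mathematika} {\bf 25} (1978), 129--150.

\bibitem{KK3} V. Kozlov, N. Kuznetsov, Steady free-surface vortical flows parallel
to the horizontal bottom. {\it Quart. J. Mech. Appl. Math.} {\bf 64} (2011),
371--399.

\bibitem{KK} V. Kozlov, N. Kuznetsov, No steady water waves of small amplitude are
supported by a shear flow with still free surface. arXiv:1209.3738 (2012).

\bibitem{KK2} V. Kozlov, N. Kuznetsov, Dispersion equation for water waves with
vorticity and Stokes waves on flows with counter-currents. {\it Arch. Ration. Mech.
Anal.} {\bf 214} (2014), 971--1018.

\bibitem{KKb} V. Kozlov, N. Kuznetsov, Bounds for solutions to the problem of steady
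water waves with vorticity. arXiv:1611.09070 (2016).

\bibitem{KKL} V. Kozlov, N. Kuznetsov, E. Lokharu, On bounds and non-existence in
the problem of steady waves with vorticity. {\it J. Fluid Mech.} {\bf 765} (2015),
R1.

\bibitem{L} E. Lokharu, Nonexistence of steady waves with negative vorticity.
arXiv:2005.08666 (2020).

\end{thebibliography}

\end{document}
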